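\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ud}{\underline{d}}

\title{On the Adams conjecture for theta lifts of $\U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the Adams conjecture holds for the dual pairs $(\U(p,q),\U(r,s))$ and $A$-parameters of good parity. Let $\pi$ lie in the $A$-packet of $\psi$ and let $\ell=r+s-p-q\geq0$. A nonzero theta lift of $\pi$ lies in the predicted $A$-packet if and only if the standard $L$-factors of $\pi$ and $\psi$ have poles of the same order at $(\ell+1)/2$. In that case we identify the lift as a cohomologically induced representation. The proof combines the Barbasch--Vogan parametrization and Trapa's rule for signed tableaux with a computation in a Clifford algebra.
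\end{abstract}
\maketitle

\section{Introduction}

A basic question about the theta correspondence is how it interacts with Arthur's classification. Adams \cite{Ad} conjectured that if $\pi$ lies in the Arthur packet (or $A$-packet) of $\psi$, then a nonzero theta lift of $\pi$ to a larger group lies in the packet obtained by adding one summand to $\psi$. The conjecture is false in this generality, and the problem is to decide when it holds.

For $p$-adic symplectic and orthogonal groups, M\oe glin \cite{Mo11} proved it when the second group is large, and found counterexamples. Baki\'c--Hanzer \cite{BH} determined the exact range of validity, and Hazeltine \cite{Ha} studied its dependence on $\psi$; see also \cite{HKT}. For real unitary groups, Li \cite{Li} treated sufficiently regular discrete series, and Cossutta \cite{Co} treated some cohomologically induced representations. Ichino \cite{Ic} determined the lifts of all tempered representations by a global method, using Atobe's nonvanishing criterion \cite{At}. Paul \cite{Pa1,Pa2} computed the Langlands parameters of the lifts when the two dimensions differ by at most one. We know of no earlier criterion for general nontempered parameters. In this paper, we give one for all parameters of good parity and all signatures.

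We fix notation for the main theorem. Put $n=p+q$, $m=r+s$ and $\ell=m-n\geq0$. Let $\theta_{r,s}(\pi)$ be the theta lift to $\U(r,s)$ of an irreducible representation $\pi$ of $\U(p,q)$. We remove the splitting characters by twisting representations and parameters by half-integral powers of the determinant (see \S\ref{ss:theta}). A good $A$-parameter of $\U(p,q)$ is then a sum
\[
\psi=\bigoplus_{i=1}^k\chi_{t_i}\otimes S_{a_i},\qquad \sum_i a_i=n,\qquad t_i+a_i+\ell\in2\bbZ,
\]
where $\chi_t(\zeta)=(\zeta/|\zeta|)^t$ and $S_a$ is the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\bbC)$. We order the summands so that the pairs $(t_i,a_i)$ decrease lexicographically. By M\oe glin--Renard \cite{MR}, the packet $\Pi(\psi)$ consists of the nonzero cohomologically induced representations $\scrA_{\ud}(\psi)$, where $\ud=((p_i,q_i))_i$ and $p_i+q_i=a_i$. The Adams conjecture predicts that a nonzero $\theta_{r,s}(\pi)$ lies in $\Pi(\psi_\ell)$, where
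\[
\psi_\ell=\psi\oplus(\chi_0\otimes S_\ell).
\]
Let $j$ be the number of indices $i$ with $(t_i,a_i)\geq(0,\ell)$. Put
\begin{equation}\label{eq:d}
\ud'=\big((p_1,q_1),\dots,(p_j,q_j),(r',s'),(q_{j+1},p_{j+1}),\dots,(q_k,p_k)\big),
\end{equation}
where the integers $r',s'$ are chosen so that the pairs add up to $(r,s)$.

Let $o_\ell(\pi)$ be the order of the pole at $(\ell+1)/2$ of the standard $L$-factor of $\pi$. The corresponding order for the $L$-parameter $\phi_\psi$ attached to $\psi$ is
\[
o_\ell(\psi)=\sum_{i=1}^k\max\Big\{0,\frac{a_i-|t_i|-\ell}{2}\Big\}.
\]

\begin{thm}[Theorem \ref{main}]
Let $\psi$ be good and let $\pi=\scrA_{\ud}(\psi)\in\Pi(\psi)$. Then $o_\ell(\pi)\leq o_\ell(\psi)$. If $\theta_{r,s}(\pi)\neq0$, then
\[
\theta_{r,s}(\pi)\in\Pi(\psi_\ell)\quad\Longleftrightarrow\quad o_\ell(\pi)=o_\ell(\psi),
\]
and in this case $\theta_{r,s}(\pi)=\scrA_{\ud'}(\psi_\ell)$.
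\end{thm}

In particular, the answer depends on $(r,s)$ only through $r+s$. For example, let $\pi$ be a character of $\U(p,q)$ and $\psi=\chi_t\otimes S_n$. Then the conjecture holds for the nonzero lifts of $\pi$ exactly when $|p-q|\leq|t|+\ell$. We also obtain the following.

\begin{cor}[Corollary \ref{cor}]
Let $\psi$ be good, $\pi\in\Pi(\psi)$ and $\theta_{r,s}(\pi)\neq0$. Each of the following conditions implies $\theta_{r,s}(\pi)\in\Pi(\psi_\ell)$.
\begin{enumerate}
\item $a_i\leq|t_i|+\ell$ for all $i$. This holds if $\psi$ is tempered or $\ell\geq n-1$.
\item The $L$-parameter of $\pi$ is $\phi_\psi$.
\item $\ell\geq2$ and $\theta_{r-1,s-1}(\pi)$ is a nonzero member of $\Pi(\psi_{\ell-2})$.
\item $\theta_{r-\ell-1,s-\ell-1}(\pi)=0$.
\end{enumerate}
\end{cor}

A lift with a negative index is understood to be zero. Parts (3) and (4) are real counterparts of results in \cite{BH}. We do not treat parameters that are not of good parity.

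We end the introduction with some remarks on the proof, which is local. Horinaga \cite{Ho} found the $A$-packets containing a given lowest weight representation by comparing Barbasch--Vogan tableaux, computed with Trapa's algorithm \cite{Tr}. We use the same idea to study the operation of adding a column to both tableaux (Proposition \ref{column}). This operation controls the part of a theta lift near the origin. We move representations into this range by translation functors, which play the role of the derivatives in \cite{Mo11,BH}. We also use an archimedean form of Kudla's filtration \cite{Ku} and of the induction principle of \cite{Mo89,AB,Pa1}.

To compare the result with an $A$-packet, we regard the Hecht--Schmid character identities as the relations of a Clifford algebra. Then $o_\ell(\pi)$ becomes the degree of a polynomial. The if part of the theorem is a comparison of top-degree terms. The only if part rests on an inequality (Proposition \ref{key}): if $\pi$ and its lift both have many long columns, then the $L$-factor has a pole of high order.

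\section{Unitary groups and representations}

In this section, we collect the standard facts that we need. Let $\Lambda$ be $\bbZ$ or $\bbZ+\frac12$. From \S\ref{s:theta} on, $\Lambda=\bbZ+(\ell-1)/2$.

\subsection{Tableau notation}

A segment is a set $J=[y,z]=\{y,y+1,\dots,z\}\subset\Lambda$. We allow the empty segment $[y,y-1]$, which still divides $\Lambda$ into points above and points below it. An edge is an element $c\in\Lambda+\frac12$. It is inside $J$ if $c\pm\frac12\in J$.

An antitableau has entries in $\Lambda$, weakly decreasing along rows and strictly decreasing down columns. Its word $w(T)$ is read down the columns, starting from the rightmost one. For an edge $c$, keep only the letters $c\pm\frac12$ of $w(T)$, and repeatedly cancel a letter $c+\frac12$ immediately followed by $c-\frac12$. Let $\varepsilon_c(T)$ be the number of remaining letters $c+\frac12$. Lowering all of them by one gives an antitableau $\bar e_cT$ of the same shape. This is the usual crystal structure, and we use two of its properties.
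\begin{itemize}
\item $T$ is determined by $\bar e_cT$ and $\varepsilon_c(T)$.
\item If all entries are $\geq y$, then operators $\bar e_c$ with $c>y$ take $T$ to the \emph{lowest tableau} of its shape, whose columns are segments with minimum $y$. No other antitableau has the same shape and entries as this one.
\end{itemize}

A signed tableau is a Young diagram with signs alternating along each row, up to permutation of rows of equal length. Let $S*(p',q')$ be obtained from $S$ by adding $p'$ plus signs and $q'$ minus signs at the ends of rows. Here at most one box is added to each row, new rows are allowed, signs must still alternate, and each box is placed as high as possible. Every signed tableau equals $\emptyset*(p_1,q_1)*\dots*(p_k,q_k)$, where $(p_i,q_i)$ is the signature of its $i$-th column.

\subsection{Langlands data}

A representation of $\U(p,q)$ will mean a Casselman--Wallach representation of finite length, twisted by $\det^\kappa$ with $\kappa\in\Lambda-(n-1)/2$, whose constituents have infinitesimal characters in $\Lambda^n$. We pass to a double cover if $\kappa\notin\bbZ$. The coordinates of the infinitesimal character are called the \emph{entries}.

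Let $P=MN$ be the stabilizer of an isotropic line, with $M=\bbC^\times\times\U(p-1,q-1)$. On $\bbC^\times$ we take $\det^{1/2}=\zeta/|\zeta|$, and we have $\delta_P^{1/2}=|\zeta|^{n-1}$. We write $\rtimes$ for normalized induction from $P$. For $\alpha,\beta\in\Lambda$ put $\xi_{\alpha,\beta}(\zeta)=\zeta^\alpha\bar\zeta^{-\beta}$.

A \emph{datum} $d$ consists of the following.
\begin{itemize}
\item A multiset of \emph{arcs} $(\alpha,\beta)\in\Lambda^2$ with $\alpha>\beta$. The length of such an arc is $\alpha-\beta$.
\item A sequence of \emph{dots} $(x_i,\epsilon_i)\in\Lambda\times\{\pm\}$ with $x_1\geq x_2\geq\cdots$, such that $\epsilon_i\neq\epsilon_{i+1}$ whenever $x_i=x_{i+1}$.
\end{itemize}
The dots define a (limit of) discrete series $\tau$. Inducing $\tau$ and the characters $\xi_{\alpha,\beta}$, in order of decreasing length, gives a standard module $I(d)$. It has a unique irreducible quotient $L(d)$, and $d\mapsto L(d)$ is a bijection onto the irreducible representations of all $\U(p,q)$ (Langlands and Knapp--Zuckerman; see \cite{Pa1}).

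We speak of the arcs of an irreducible $\pi$, and write $\pi\pm\xi$ for the result of adding or removing an arc $\xi$. Reversing all signs gives a representation $\pi^\op$ of $\U(q,p)$. If $\xi=(\alpha,\beta)$ is a longest arc of $\pi$, then
\begin{equation}\label{eq:lang}
\xi_{\alpha,\beta}\rtimes(\pi-\xi)\twoheadrightarrow\pi\hookrightarrow\xi_{\beta,\alpha}\rtimes(\pi-\xi).
\end{equation}

Let $H_i(X)_\eta$ be the generalized $\eta\delta_P^{1/2}$-eigenspace of $\bbC^\times$ in the homology $H_i(\mathfrak n,X)$ of the $K$-finite vectors. The exponent of $\eta$ is the number $e$ with $|\eta(\zeta)|=|\zeta|^e$. For an arc $\xi=(\alpha,\beta)$ put $D_\xi X=\sum_i(-1)^i[H_i(X)_{\xi_{\beta,\alpha}}]$. We use three facts.
\begin{enumerate}
\item[(L1)] The multiplicity of $L(d)$ in $I(d)$ is one. For any other constituent, the decreasing sequence of lengths of its arcs is strictly smaller than that of $d$ in the order given by partial sums \cite[Ch.~IV]{BW}.
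\item[(L2)] If $\pi$ is irreducible and its arcs have length $\leq e$, where $e\geq0$, then the exponents in $H_0(\pi)$ are $\geq-e$, and those in $H_i(\pi)$ for $i>0$ are $>-e$ \cite[\S\S2, 6]{HS}.
\item[(L3)] For an arc $\xi'=(\alpha',\beta')$, we have $D_\xi(\xi_{\alpha',\beta'}\rtimes X)=\delta_{\xi,\xi'}[X]+\xi_{\alpha',\beta'}\rtimes D_\xi X$. This is Osborne's character formula combined with the formula for induced characters \cite[\S\S3, 5]{HS}.
\end{enumerate}

Let $J=[y,z]$ be a segment. An arc is \emph{$J$-crossing} if its ends lie in two different ones of the three regions above, in, and below $J$. It \emph{spans} $J$ if $\alpha>z$ and $\beta<y$. The datum of $\pi$ is the union of the multiset $M_J(\pi)$ of its $J$-crossing arcs and three data supported in the three regions. We denote the corresponding representations by $\pi_>$, $\pi_J$ and $\pi_<$.

\subsection{Translation functors}\label{ss:trans}

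For an edge $c$, let $F_c$ be the summand of $-\otimes\bbC^n$ that changes one entry $c-\frac12$ to $c+\frac12$. Let $E_c$ be the summand of $-\otimes(\bbC^n)^*$ that does the reverse. These functors are exact and biadjoint. As in \cite[\S7.4]{CR}, they form an $\mathfrak{sl}_2$-categorification, so \cite[\S5]{CR} gives the following for irreducible $\pi$.
\begin{itemize}
\item Let $k=\varepsilon_c(\pi)$ be maximal with $E_c^k\pi\neq0$. Then $E_c^k\pi$ is a direct sum of $k!$ copies of an irreducible representation $\bar e_c\pi$. We call $\pi\mapsto\bar e_c\pi$ a \emph{maximal $E$-step}.
\item If $c-\frac12$ is an entry of $\pi$ and $c+\frac12$ is not, then $\pi=E_c\pi^+=\bar e_c\pi^+$ for some irreducible $\pi^+$.
\end{itemize}
The analogous statements hold for $F_c$. By the second one, $\pi$ is obtained by maximal $E$-steps from a representation whose entries are distinct, and as large and as far apart as we wish.

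The \emph{$J$-shift} by $R\geq0$ adds $R$ to all entries of a datum above $J$ and subtracts $R$ from all entries below $J$. No wall is crossed, so on representations it is an equivalence of categories \cite[Ch.~7]{Vo}. It and its inverse are composites of maximal steps at edges $c>z+1$ and $c<y-1$. After a shift, arcs that span $J$ have length $2R+O(1)$, the other $J$-crossing arcs have length $R+O(1)$, and the remaining arcs have bounded length.

\subsection{Barbasch--Vogan parametrization}

Let $L(w)$ be the simple highest weight module whose $\rho$-shifted highest weight is the word $w$. By Joseph's classification of primitive ideals, each irreducible $\pi$ has a unique antitableau $T(\pi)$ with $\Ann\pi=\Ann L(w(T(\pi)))$; see \cite[\S4]{Tr} and \cite{Br}. The associated variety of $\pi$ is the closure of one nilpotent orbit. We label it by a signed tableau $S(\pi)$, as in \cite[\S5]{Tr}.

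\begin{thm}[{\cite[Theorem 4.2]{BV}, \cite[Theorem 6.1]{Tr}}]\label{BV}
The map $\pi\mapsto(T(\pi),S(\pi))$ is a bijection from the irreducible representations of $\U(p,q)$ onto the pairs consisting of an antitableau and a signed tableau of signature $(p,q)$ of the same shape.
\end{thm}

\begin{lem}\label{crystal}
We have $\varepsilon_c(\pi)=\varepsilon_c(T(\pi))$, $T(\bar e_c\pi)=\bar e_cT(\pi)$ and $S(\bar e_c\pi)=S(\pi)$. The shape of any constituent of $E_c\pi$ or $F_c\pi$ is dominated by the shape of $\pi$.
\end{lem}
\begin{proof}
The annihilator of $E_c^kX$ depends only on that of $X$. So the first two identities may be checked on $L(w(T))$, where they are the crystal rule for category $\mathcal O$ \cite[Ch.~4]{BK}. Tensoring with a finite-dimensional module does not enlarge the associated variety. This gives the last assertion. It also gives the third identity, since $\pi$ embeds in $F_c^kE_c^k\pi$ for $k=\varepsilon_c(\pi)$.
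\end{proof}

\section{Cohomologically induced representations}

In this section, we write cohomological induction as the product in an explicit algebra. We then study leading terms in this algebra, and multiplication by a character.

\subsection{Cohomological induction as a product}

Let $\calA$ be the ring generated by elements $d_x^\pm$ for $x\in\Lambda$ and central elements $B(x,x')=B(x',x)$, with the relations
\[
(d_x^\pm)^2=0,\qquad d_x^\pm d_{x'}^\pm+d_{x'}^\pm d_x^\pm=0,\qquad d_x^+d_{x'}^-+d_{x'}^-d_x^+=B(x,x').
\]
It is a Clifford algebra over the polynomial ring in the $B(x,x')$. It is graded by signature, with $d^+$, $d^-$ and $B$ in degrees $(1,0)$, $(0,1)$ and $(1,1)$. The monomials
\begin{equation}\label{eq:pbw}
\prod_{\text{arcs}}B(\alpha,\beta)\cdot d_{x_1}^{\epsilon_1}d_{x_2}^{\epsilon_2}\cdots
\end{equation}
attached to data form a basis. Degrees and coefficients with respect to the variables $B(\alpha,\beta)$, $\alpha>\beta$, always refer to this basis. When a product is rewritten in the basis, a new factor $B(\alpha,\beta)$ with $\alpha>\beta$ arises only from a dot at $\beta$ standing to the left of a dot at $\alpha$.

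We identify $\calA$ with the sum of the Grothendieck groups of all $\U(p,q)$ by matching \eqref{eq:pbw} with $I(d)$. The following restates known facts.

\begin{prop}\label{algebra}
\begin{enumerate}
\item $\xi_{\alpha,\beta}\rtimes X=B(\alpha,\beta)X$ for all $\alpha,\beta\in\Lambda$.
\item $E_c$ and $F_c$ act as the derivations that replace an index $c\pm\frac12$ by $c\mp\frac12$.
\item $XY$ is the Euler characteristic of cohomological induction from $X\boxtimes Y$. Here induction is normalized to preserve entries, the first factor is the dominant one, and the middle degree has sign $+$.
\item If $X,Y$ are irreducible and every entry of $X$ exceeds every entry of $Y$, then $XY$ is irreducible. Its datum is the union of the two data.
\end{enumerate}
\end{prop}
\begin{proof}
The standard modules with a given number of arcs and a given sequence of signs lie in one coherent family. The Hecht--Schmid identities for simple compact and noncompact imaginary roots \cite[Ch.~8]{Vo} are the defining relations of $\calA$. So the value of the family at any point of $\Lambda^n$ is the expression \eqref{eq:pbw} with those indices. This gives (1) and (2).

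In the good range, cohomological induction preserves irreducibility and concatenates Langlands data \cite[Chs.~VIII, XI]{KV}. This gives (3) in the good range, and (4). Both sides of (3) vary in coherent families, so (3) holds in general.
\end{proof}

For a segment $\nu$ with $p'+q'$ elements, let $Z_\nu(p',q')$ be the character of $\U(p',q')$ with entries $\nu$. If the segments $\nu_1,\nu_2,\dots$ are disjoint and decreasing, Trapa's rule \cite[\S5]{Tr} says that
\begin{equation}\label{eq:trapa}
S\big(Z_{\nu_1}(p_1,q_1)\cdots Z_{\nu_k}(p_k,q_k)\big)=\emptyset*(p_1,q_1)*\dots*(p_k,q_k).
\end{equation}

Put $\gamma_x=d_x^++d_x^-$. Let $\Gamma_\nu$ be the antisymmetrized product of the $\gamma_x$, $x\in\nu$, in decreasing order, and let $\Gamma_\emptyset=1$. By Wick's formula,
\begin{equation}\label{eq:wick}
\Gamma_\nu=\sum\pm\prod_{\text{matched}}B(\alpha,\beta)\prod_{\text{unmatched}}\gamma_x.
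\end{equation}
The sum runs over the partial matchings of $\nu$, and the $\gamma_x$ are in decreasing order.

\begin{lem}\label{gamma}
\begin{enumerate}
\item The component of $\Gamma_\nu$ of signature $(p',q')$ is $\pm Z_\nu(p',q')$.
\item $\Gamma_\nu^2=\pm\det(B(x,x'))_{x,x'\in\nu}$.
\item $d_x^\pm\,\Gamma_\nu=(-1)^{|\nu|-1}\Gamma_\nu\, d_x^\mp$ for $x\in\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V=\mathbb Q^\nu$. Both elements in (1) are killed by $E_c$ and $F_c$ for $c$ inside $\nu$, so they transform by the determinant of $V$. As a $\mathfrak{gl}(V)$-module, the relevant part of $\calA\otimes\mathbb Q$ is $\bigwedge(V\oplus V)\otimes\mathrm{Sym}(\mathrm{Sym}^2V)$. This contains the determinant once in each signature. So the two elements are proportional, and each is integral with a coefficient $\pm1$. This proves (1).

Choosing an orthogonal basis of $V$ over the fraction field gives (2), and also $\gamma_x\Gamma_\nu=(-1)^{|\nu|-1}\Gamma_\nu\gamma_x$. Since $d_x^+-d_x^-$ anticommutes with every $\gamma_{x'}$, (3) follows.
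\end{proof}

\subsection{Leading terms}

\begin{lem}\label{arc}
Let $\xi=(\alpha,\beta)$ be an arc at least as long as all arcs of an irreducible $\pi$, and let $k\geq0$ be its multiplicity in $\pi$. Then $\pi$ has degree $k$ in $B(\alpha,\beta)$, with leading coefficient $\pi-k\xi$. Every constituent of $\xi_{\alpha,\beta}\rtimes\pi$ other than $\pi+\xi$ has degree at most $k$.
\end{lem}
\begin{proof}
By (L2), $D_\xi$ kills tempered representations. By (L3), it is therefore $\partial/\partial B(\alpha,\beta)$. Consider representations whose constituents have no arc longer than $\xi$. By (L1) and (L2), $D_\xi$ sends such a representation to the class of another one, namely $H_0(\cdot)_{\xi_{\beta,\alpha}}$. So no cancellation occurs between constituents.

Put $\pi_0=\pi-k\xi$. Its standard module is killed by $D_\xi$, hence so is $\pi_0$. By \eqref{eq:lang}, $\pi$ is a constituent of $B(\alpha,\beta)^k\pi_0$, and $D_\xi^k$ sends this to $k!\,\pi_0$. So $D_\xi^k\pi$ is a multiple of $\pi_0$. The coefficient of the standard module of $\pi$ shows that the multiple is $k!$. Hence $D_\xi^k$ kills all the other constituents. The last assertion is this statement for $\pi+\xi$.
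\end{proof}

Fix a segment $J$. For a multiset $M$ of $J$-crossing arcs, let $B^M$ be the corresponding monomial. Write $M'\prec M$ if, after a large $J$-shift, the decreasing sequence of lengths in $M'$ is lexicographically strictly smaller than that in $M$.

\begin{lem}\label{leading}
Let $\pi$ be irreducible and $M=M_J(\pi)$. Write $\pi=\sum_{M'}B^{M'}v_{M'}$, where no $v_{M'}$ involves a $J$-crossing arc. Then $v_M=\pi_>\pi_J\pi_<$. If $v_{M'}\neq0$ and $M'\neq M$, then $M'\prec M$, and $M'$ has at most as many arcs spanning $J$ as $M$.
\end{lem}
\begin{proof}
A shift only renames the indices in $\calA$, so we may assume that a large shift has been made. By (L1), the partial sums of lengths for any basis element occurring in $\pi$ are bounded by those for $\pi$. The estimates at the end of \S\ref{ss:trans} then give the assertion on spanning arcs. They also settle the case $M=\emptyset$, in view of Proposition \ref{algebra}(4).

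Otherwise, let $e$ be the largest length in $M$. No longer arc occurs in any $M'$. By Lemma \ref{arc}, no arc of length $e$ occurs in $M'$ more often than in $M$. If one occurs less often, then $M'\prec M$. If not, remove the arcs of length $e$ by Lemma \ref{arc} and use induction.
\end{proof}

\subsection{Full columns}

Let $J=[y,z]$ be nonempty. The operators $E_c,F_c$ with $c$ inside $J$ belong to a semisimple polynomial action of $\mathfrak{gl}_J=\mathfrak{gl}(\mathbb Q^J)$ on $\calA\otimes\mathbb Q$. Its weights record the multiplicities of the points of $J$ among the entries. For a nonzero weight vector $v$, let $\col_J(v)$ be the smallest coordinate of any weight of the $\mathfrak{gl}_J$-module generated by $v$.

By highest weight theory, $\col_J(v)$ is the least multiplicity of $y$ in a nonzero $\Phi v$, where $\Phi$ is a monomial in the $F_c$ with $c$ inside $J$. The same is true with $z$ and the $E_c$.

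\begin{lem}\label{col}
Let $\pi$ be irreducible.
\begin{enumerate}
\item If $vw\neq0$, then $\col_J(vw)\geq\col_J(v)+\col_J(w)$. If $\nu\supset J$, then $\col_J(Z_\nu(p',q'))=1$. If $\pi$ is a constituent of $X$, then $\col_J(\pi)\geq\col_J(X)$.
\item If the entries of $\pi$ lie in $J$, then $\col_J(\pi)$ is the number of columns of length $|J|$ in $T(\pi)$.
\item Let $h$ be the number of arcs of $\pi$ of the form $(\alpha,y)$ with $\alpha>z$, or $(z,\beta)$ with $\beta<y$. Then $\col_J(\pi)\leq h+\col_J(\pi_J)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the Leibniz rule and exactness.

For (2), the lowest tableau contains $z$ once for each column of length $|J|$. On the other hand, by Lemma \ref{crystal}, translation inside $J$ cannot decrease the number of such columns, and each of them contains every point of $J$.

For (3), make a large $J$-shift, which changes neither side. If $M_J(\pi)=\emptyset$, then $\pi=\pi_>\pi_J\pi_<$ and $\col_J(\pi)=\col_J(\pi_J)$. Otherwise let $\xi=(\alpha,\beta)$ be a longest arc, with multiplicity $k$, and put $\pi_0=\pi-k\xi$.

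Suppose that $\alpha>z$. By (L1), $\pi$ does not involve $B(\alpha,x)$ for $x<\beta$. So for a monomial $\Phi$ in the $F_c$ with $c$ inside $J$, the coefficient of $B(\alpha,\beta)^k$ in $\Phi\pi$ is $\Phi\pi_0$, by Lemma \ref{arc}. Hence $\col_J(\pi)\leq\col_J(\pi_0)+k\delta_{\beta,y}$. If $\alpha\in J$, the same argument with the $E_c$ gives $\col_J(\pi)\leq\col_J(\pi_0)+k\delta_{\alpha,z}$. We conclude by induction.
\end{proof}

The next proposition extends one step of Trapa's algorithm to all irreducible representations.

\begin{prop}\label{column}
Let $Z=Z_J(p',q')$, and let $\rho$ be irreducible with entries $\geq y$.
\begin{enumerate}
\item $\rho Z$ is zero or irreducible. If it is nonzero, then $S(\rho Z)=S(\rho)*(p',q')$.
\end{enumerate}
Assume from now on that the entries of $\rho$ lie in $J$.
\begin{enumerate}\setcounter{enumi}{1}
\item $\rho Z\neq0$ if and only if $S(\rho)*(p',q')$ has exactly $|J|$ rows. In this case $T(\rho Z)$ is $T(\rho)$ with a new first column $J$.
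\item If $\col_J(\rho)\geq1$, then $\rho=\rho_1Z_J(p_1,q_1)$ for some $(p_1,q_1)$ and some irreducible $\rho_1$ with $\col_J(\rho_1)=\col_J(\rho)-1$.
\item If $\col_J(\rho)\geq1$, then $\rho\Gamma_J$ is, up to sign, an irreducible representation.
\end{enumerate}
\end{prop}
\begin{proof}
For $c>y$ we have $E_cZ=0$, so $E_c(vZ)=(E_cv)Z$. Hence if $v$ and $vZ$ are irreducible, then
\begin{equation}\label{eq:step}
(\bar e_cv)Z\text{ is either $0$ or }\bar e_c(vZ).
\end{equation}

(1) First suppose that the entries of $\rho$ lie above $J$. Then $\rho Z$ is irreducible. Choose a product $A$ of characters as in \eqref{eq:trapa}, with entries above $J$ and $S(A)=S(\rho)$. By Theorem \ref{BV} and Lemma \ref{crystal}, maximal $E$-steps at edges $c>z+1$ take $A$ and $\rho$ to the same representation. So \eqref{eq:step} and \eqref{eq:trapa} give
\[
S(\rho Z)=S(AZ)=S(\rho)*(p',q').
\]
A general $\rho$ is obtained by maximal $E$-steps at edges $c>y$ from some $\rho^+$ with entries above $J$. Now apply \eqref{eq:step} again.

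(2) The tableau $S'=S(\rho)*(p',q')$ has at least $|J|$ rows, and an antitableau with entries in $J$ has at most $|J|$ rows. This proves the only if part. When $S'$ has exactly $|J|$ rows, every row has received a box, so $S(\rho)$ is recovered from $S'$ by deleting the last box of each row.

Conversely, suppose that $S'$ has $|J|$ rows. Apply maximal $E$-steps at edges $c>y$ to $\rho^+Z$ until its antitableau is lowest. The result has entries in $J$. It is a multiple of $(\Phi\rho^+)Z$ for a monomial $\Phi$. By (1), it equals $\rho_0Z$ for a constituent $\rho_0$ of $\Phi\rho^+$. By the previous paragraph $S(\rho_0)=S(\rho)$, and the entries of $\rho_0$ force $T(\rho_0)$ to be lowest.

So maximal $E$-steps inside $J$ take $\rho$ to $\rho_0$. It follows that $\rho Z\neq0$, and that the same steps, with the same exponents, take $\rho Z$ to $\rho_0Z$. Adding a first column $J$ preserves $\varepsilon_c$ and commutes with $\bar e_c$ for $c$ inside $J$. This determines $T(\rho Z)$.

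(3) Delete the first column of $T(\rho)$ and the last box of each row of $S(\rho)$. Then apply Theorem \ref{BV} and (2).

(4) Here $S(\rho)$ already has $|J|$ rows, so exactly one $(p',q')$ satisfies the condition in (2). Now use Lemma \ref{gamma}(1).
\end{proof}

\section{Theta lifts}\label{s:theta}

In this section, we compute the leading term of a theta lift in $\calA$.

\subsection{Definitions and known results}\label{ss:theta}

Let $G=\U(V)=\U(p,q)$ and $G'=\U(W)=\U(r,s)$. Take the Weil representation of \cite[\S\S2.2, 4.1]{Ic}, with splitting characters $\chi_{m_0}$ and $\chi_{n_0}$. Let $\omega$ be its space of smooth vectors, twisted by $\det^{-m_0/2}\boxtimes\det^{-n_0/2}$. The construction is symmetric in $V$ and $W$.

Let $H(X,Y)$ be the space of continuous $G\times G'$-invariant trilinear forms on $\omega\times X^\vee\times Y^\vee$. It is covariant and left exact in $X$ and in $Y$. So if it is nonzero, it is nonzero for some pair of constituents. For irreducible $\pi$ and $\pi'$, we write $\pi\leftrightarrow\pi'$ or $\pi'=\theta_{r,s}(\pi)$ if $H(\pi,\pi')\neq0$. This agrees with the algebraic definition \cite{BS}. Put
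\[
\sigma=[-(\ell-1)/2,\ (\ell-1)/2].
\]
We use the following results.
\begin{enumerate}
\item[(H1)] If $\pi\leftrightarrow\pi'$, then each of them determines the other, given the signatures \cite{How}. The entries of $\pi'$ are those of $\pi$ together with $\sigma$ \cite{Pr}.
\item[(H2)] Suppose that a representation of an $n$-dimensional unitary group has nonzero lifts to $\U(r_1,s_1)$ and $\U(r_2,s_2)$, where $r_1-s_1$ and $r_2-s_2$ are distinct and have the same parity. Then $r_1+s_1+r_2+s_2\geq2n+2$ \cite[\S7]{SZ}.
\item[(H3)] Let $\tau_>$ and $\tau_<$ be discrete series with entries above and below $\sigma$ respectively, and let $r'+s'=\ell$ with $r',s'\geq0$. Then $\tau_>\tau_<\leftrightarrow\tau_>Z_\sigma(r',s')\tau_<^\op$ (\cite{Li}; see \cite[\S4]{Ic0} for this normalization).
\end{enumerate}

\subsection{Translation functors and theta lifts}

\begin{lem}\label{commute}
There are isomorphisms
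\[
H(F_cX,Y)\cong H(X,E_cY)\quad(c\neq\ell/2),\qquad H(E_cX,Y)\cong H(X,F_cY)\quad(c\neq-\ell/2).
\]
Let $\Phi$ be a monomial in the $E_c$ with $c\neq-\ell/2$ and the $F_c$ with $c\neq\ell/2$. If $\pi\leftrightarrow\pi'$ and $\Phi\pi'\neq0$, then $H(\Phi\pi,\Phi\pi')\neq0$.
\end{lem}
\begin{proof}
The Weyl algebra acts on $\omega$. It is generated by a basis $x_{ia}$ of $V\otimes W$ and the dual operators $\partial_{ia}$. The two Lie algebras act by
\[
e_{ij}=\sum_ax_{ia}\partial_{ja}+\frac m2\delta_{ij},\qquad e'_{ab}=\sum_ix_{ia}\partial_{ib}+\frac n2\delta_{ab}.
\]
Let $\Omega$ be the split Casimir operator. Then $F_cX$ is the generalized $c$-eigenspace of $\Omega+n/2$ on $X\otimes V$, and $E_cY$ is that of $-\Omega-m/2$ on $Y\otimes W^*$. Move the factors $V$ and $W^*$ to $\omega$. The two operators become composition with
\[
(Af)_i=\sum_ke_{ik}f_k-\frac n2f_i\ \text{ on }\omega\otimes V^*,\qquad (A'g)_b=\sum_ae'_{ab}g_a+\frac m2g_b\ \text{ on }\omega\otimes W.
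\]
Define equivariant maps between these two spaces by $(\partial f)_b=\sum_k\partial_{kb}f_k$ and $(xg)_i=\sum_ax_{ia}g_a$. Then
\[
A=x\partial+\ell/2,\qquad A'=\partial x+\ell/2.
\]
So composition with $x$ identifies the generalized $c$-eigenspaces for $c\neq\ell/2$. This is the first isomorphism. Exchanging $V$ and $W$ gives the second.

For the last assertion, let $\Phi^*$ be the adjoint of $\Phi$. Then $\pi'$ embeds in $\Phi^*\Phi\pi'$, so $H(\Phi\pi,\Phi\pi')\cong H(\pi,\Phi^*\Phi\pi')\neq0$.
\end{proof}

In particular, a pair $(\pi,\pi')$ corresponds if and only if its $\sigma$-shift does.

\subsection{Long arcs}

In this subsection we allow $m<n$. The arguments follow \cite{Ku,Mo89,AB,Pa1}. Suppose that $V$ is isotropic, and let $G_0=\U(V_0)$ be the unitary factor of $M$. In the mixed model, $\omega$ is the space of Schwartz functions $f$ on $W$ with values in the Weil representation $\omega_1$ of $G_0\times G'$. The actions of $G_0\times G'$ and $\bbC^\times$ are
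\[
((g_0,g')f)(w)=\omega_1(g_0,g')f(g'^{-1}w),\qquad(\zeta f)(w)=|\zeta|^mf(\bar\zeta w).
\]
The center of $N$ acts through the functions $e^{\sqrt{-1}\,tQ(w)}$, $t\in\mathbb R$, where $Q$ is the real quadratic form of $W$. When $Q(w)=0$, the element of $N$ attached to $v\in V_0$ acts on $f(w)$ by the Heisenberg operator of $v\otimes w$.

Evaluation at $0$ is a $P$-equivariant surjection onto $|\zeta|^m\boxtimes\omega_1$. Apply this with the two groups exchanged. Frobenius reciprocity gives the usual persistence statement.

\begin{lem}\label{persist}
If $\theta_{r,s}(\pi)\neq0$, then $\theta_{r+1,s+1}(\pi)$ is nonzero. It is a constituent of $\xi_{-x,x}\rtimes\theta_{r,s}(\pi)$, where $x=(m-n+1)/2$.
\end{lem}

If $W$ is isotropic, let $P'=(\bbC^\times\times G_0')N'$ be the stabilizer of an isotropic line $\bbC w_0$. Let $\omega_0$ be the Weil representation of $G_0\times G_0'$.

\begin{lem}\label{kudla}
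Let $\alpha-\beta>|m-n|$, and let $X$ and $Y$ be representations of $G_0$ and $G'$. If $W$ is anisotropic, then $H(\xi_{\beta,\alpha}\rtimes X,Y)=0$. Otherwise this space is isomorphic to the space of continuous $G_0\times G_0'$-invariant forms on $\omega_0\times X^\vee\times Y^\vee$ that transform in the last variable under $\bbC^\times N'$ by $\xi_{\alpha,\beta}^{-1}\delta_{P'}^{1/2}$.
\end{lem}
\begin{proof}
By Frobenius reciprocity, we must classify the forms $T$ on $\omega\times X^\vee\times Y^\vee$ that are invariant under $G_0N\times G'$ and transform under $\bbC^\times$ by $\xi_{\beta,\alpha}|\zeta|^{n-1}$. View $T$ as a distribution on $W$. On distributions supported at $0$, the group $\bbC^\times$ acts with exponents $\geq m$, whereas $\beta-\alpha+n-1<m$. So $T$ is determined by its restriction to $W\setminus\{0\}$.

The center of $N$ gives $QT=0$. Since $dQ\neq0$ away from $0$, the restriction of $T$ is a distribution on the punctured null cone. This cone is empty if $W$ is anisotropic. Otherwise it is the orbit $G'w_0=G'/G_0'N'$. By Frobenius reciprocity for distributions,
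\begin{equation}\label{eq:int}
T(f,u,v)=\int_{G'/G_0'N'}\lambda\big((g^{-1}f)(w_0),u,g^{-1}v\big)\,dg
\end{equation}
on $W\setminus\{0\}$, for a unique $G_0\times G_0'N'$-invariant form $\lambda$ on $\omega_1\times X^\vee\times Y^\vee$.

Realize $\omega_1$ on Schwartz functions $V_0\to\omega_0$. The Heisenberg operators of $V_0\otimes w_0$ multiply by the characters of $V_0$. So $T$ is $N$-invariant exactly when $\lambda$ factors through evaluation at $0$. On this quotient $N'$ acts trivially and $\bbC^\times\subset P'$ acts by $|\zeta|^{n-2}$. The invariant measure on the cone is homogeneous of degree $2m-2$. Substituting in \eqref{eq:int}, the condition on $\bbC^\times\subset P$ becomes
\[
\lambda(\cdot,\cdot,\bar\zeta v)=\xi_{\beta,\alpha}(\zeta)|\zeta|^{m-1}\lambda(\cdot,\cdot,v).
\]
This is the stated transformation rule.

Conversely, take such a $\lambda$. In Iwasawa coordinates, \eqref{eq:int} is the integral of a rapidly decreasing bounded function against $t^{\alpha-\beta+m-n}\,dt$ on $t>0$. So it converges for all $f\in\omega$ and defines $T$.
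\end{proof}

\begin{lem}\label{addarc}
Let $\xi=(\alpha,\beta)$ have length $>|m-n|$, and let $\pi_0'$ be irreducible with no arc longer than $\xi$.
\begin{enumerate}
\item If $\pi\leftrightarrow\pi_0'+\xi$ for some $\pi$, then $\pi_0\leftrightarrow\pi_0'$ for some $\pi_0$.
\item If $\pi_0\leftrightarrow\pi_0'$ and $\pi_0$ has no arc longer than $\xi$, then $\pi_0+\xi\leftrightarrow\pi_0'+\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:lang}, $H(\pi,\xi_{\beta,\alpha}\rtimes\pi_0')\neq0$. Lemma \ref{kudla}, with the groups exchanged, gives a nonzero form on $\omega_0\times\pi^\vee\times\pi_0'^\vee$. Let $\Sigma^\vee$ be the quotient of $\pi^\vee$ by the kernel of this form. Its $K$-finite vectors form a quotient of $H_0(\pi^\vee)_{\xi_{-\alpha,-\beta}}$, so it has finite length. Since $H(\Sigma,\pi_0')\neq0$, some constituent of $\Sigma$ corresponds to $\pi_0'$.

(2) Put $\pi'=\pi_0'+\xi$. By \eqref{eq:lang}, $\pi'^\vee$ embeds in $\xi_{\alpha,\beta}^{-1}\rtimes\pi_0'^\vee$. Compose evaluation at $1$ with a nonzero element of $H(\pi_0,\pi_0')$. By Lemma \ref{kudla}, $H(\xi_{\beta,\alpha}\rtimes\pi_0,\pi')\neq0$. So $\pi\leftrightarrow\pi'$ for some constituent $\pi$ of $\xi_{\beta,\alpha}\rtimes\pi_0$.

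Put $\check\xi=(-\beta,-\alpha)$. By the proof of (1) and (H1), $\pi_0^\vee$ is a constituent of $H_0(\pi^\vee)_{\xi_{-\alpha,-\beta}}$, which is $D_{\check\xi}\pi^\vee$. As in the proof of Lemma \ref{arc}, there is no cancellation, so $\pi^\vee$ has larger degree in $B(-\beta,-\alpha)$ than $\pi_0^\vee$. By Lemma \ref{arc}, $\pi^\vee=\pi_0^\vee+\check\xi$. That is, $\pi=\pi_0+\xi$.
\end{proof}

\subsection{The leading term of a theta lift}

We return to the case $\ell\geq0$, and decompose data with respect to $\sigma$. Call irreducible representations $\pi$ and $\pi'$ \emph{matched} if, for some $r',s'\geq0$ with $r'+s'=\ell$,
\[
M_\sigma(\pi')=M_\sigma(\pi),\qquad\pi'_>=\pi_>,\qquad\pi'_\sigma=\pi_\sigma Z_\sigma(r',s'),\qquad\pi'_<=\pi_<^\op.
\]

\begin{prop}\label{matched}
We have $\pi\leftrightarrow\pi'$ if and only if $\pi$ and $\pi'$ are matched.
\end{prop}
\begin{proof}
Let $\pi$ and $\pi'$ be matched, and put $Z=Z_\sigma(r',s')$.

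\emph{Step 1: $M_\sigma(\pi)$ and $\pi_\sigma$ are empty.} If the entries of $\pi$ are distinct and far apart, then all its arcs have length $>\ell$. So they are longer than the arcs of $Z$. Start from (H3) and add the arcs in order of increasing length, using Lemma \ref{addarc}(2). This gives $\pi\leftrightarrow\pi'$.

In general, $\pi_>$ is obtained from such a representation by maximal $E$-steps above $\sigma$, and $\pi_<$ by maximal $F$-steps below $\sigma$. These steps act on $\pi_>\pi_<$ and on $\pi_>Z\pi_<^\op$ through the corresponding factors. They preserve the correspondence by Lemma \ref{commute}.

\emph{Step 2: $M_\sigma(\pi)$ is empty.} By Step 1 we may assume $\ell>0$. Obtain $\pi_\sigma$ by maximal $E$-steps at edges $c>-(\ell-1)/2$ from some $\rho^+$ with entries above $\sigma$. After a large shift, the entries of $\pi_>$ lie above those of $\rho^+$. By Step 1,
\[
\pi_>\rho^+\pi_<\leftrightarrow\pi_>\rho^+Z\pi_<^\op.
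\]
Since $\pi_\sigma Z\neq0$, it follows from \eqref{eq:step} that the same steps are maximal on both sides and lead to $\pi$ and $\pi'$. Lemma \ref{commute} gives $\pi\leftrightarrow\pi'$.

\emph{Step 3: the general case.} After a large shift, the arcs in $M_\sigma(\pi)$ are longer than $\ell$ and than all other arcs of $\pi$ and $\pi'$. Add them one at a time by Lemma \ref{addarc}(2).

\emph{Step 4: the converse.} Suppose that $\pi\leftrightarrow\pi'$. We claim that $\pi'$ is matched with some $\pi_1$. This is clear if $\ell=0$. If $\ell>0$, make a large shift and remove the $\sigma$-crossing arcs by Lemma \ref{addarc}(1). Then $\pi'_>\pi'_\sigma\pi'_<$ is a theta lift. Let $\Phi$ be a monomial in translation functors inside $\sigma$ with $\Phi\pi'_\sigma\neq0$. By Lemma \ref{commute} and (H1), the entries of $\Phi\pi'_\sigma$ contain $\sigma$. Thus $\col_\sigma(\pi'_\sigma)\geq1$, and Proposition \ref{column}(3) proves the claim.

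By Step 3, $\pi_1\leftrightarrow\pi'$. Since $2n<2m+2$, (H2) shows that $\pi$ and $\pi_1$ have the same signature. By (H1), they are equal.
\end{proof}

Let $\iota$ be the automorphism of $\calA$ that fixes each $B(x,x')$ and sends $d_x^\pm$ to $(-1)^{\ell-1}d_x^\mp$. Then $\iota(\pi)=\pm\pi^\op$ for irreducible $\pi$. Define a map $\Theta\colon\calA\to\calA$, linear in the $B(x,x')$, by
\begin{equation}\label{eq:Theta}
\Theta(w_1w_2)=w_1\,\Gamma_\sigma\,\iota(w_2).
\end{equation}
Here $w_1$ is any product of dots in or above $\sigma$, and $w_2$ is any product of dots in or below $\sigma$. To see that this is well defined, use \eqref{eq:Theta} on the basis with the dots in $\sigma$ placed in $w_1$. The formula then holds in general by Lemma \ref{gamma}(3). The map $\Theta$ creates no $\sigma$-crossing arcs. Let $\Theta_{r,s}(v)$ be the component of $\Theta(v)$ of signature $(r,s)$.

The \emph{spanning degree} of an element of $\calA$ is its total degree in the variables $B(\alpha,\beta)$ with $(\alpha,\beta)$ spanning $\sigma$. Let $\gr\pi$ be the part of $\pi$ of top spanning degree. By Lemma \ref{leading}, this degree is the number of arcs of $\pi$ that span $\sigma$.

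\begin{lem}\label{recognize}
If $\theta_{r,s}(\pi)\neq0$, then $\Theta_{r,s}(\gr\pi)\neq0$. If moreover $\pi'$ is irreducible and $\gr\pi'=\pm\Theta_{r,s}(\gr\pi)$, then $\pi'=\theta_{r,s}(\pi)$.
\end{lem}
\begin{proof}
Put $M=M_\sigma(\pi)$. By Lemma \ref{leading}, the coefficient of $B^M$ in $\Theta_{r,s}(\gr\pi)$ is $\pm\pi_>\pi_\sigma Z_\sigma(r',s')\pi_<^\op$, where $(r',s')$ is determined by the signature. This is nonzero by Proposition \ref{matched}.

So $B^M$ occurs in $\pi'$. Also $B^{M_\sigma(\pi')}$ occurs in $\gr\pi'$, hence in $\pi$. Lemma \ref{leading}, applied to both $\pi$ and $\pi'$, forces $M_\sigma(\pi')=M$. Comparing coefficients of $B^M$, we see that $\pi$ and $\pi'$ are matched.
\end{proof}

\section{$A$-parameters and main theorem}

In this section, we express the $A$-packets and the two pole orders in the notation above, and state our results.

\subsection{$A$-packets and $L$-factors}

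Let $\psi=\bigoplus_i\chi_{t_i}\otimes S_{a_i}$ be good and ordered as in the introduction. Put
\[
\nu_i=[(t_i-a_i+1)/2,\ (t_i+a_i-1)/2]\subset\Lambda.
\]

\begin{thm}[{\cite[Th\'eor\`eme 1.1]{MR}, \cite{Tr}}]
For $\ud=((p_i,q_i))_i$ with $p_i+q_i=a_i$, the weakly fair cohomologically induced representation
\[
\scrA_{\ud}(\psi)=Z_{\nu_1}(p_1,q_1)\cdots Z_{\nu_k}(p_k,q_k)
\]
is zero or irreducible. The nonzero ones of signature $(p,q)$ form the packet $\Pi(\psi)$ of $\U(p,q)$.
\end{thm}

The product formula holds because cohomological induction in the weakly fair range vanishes outside the middle degree.

The $L$-parameter of $L(d)$, restricted to $\bbC^\times$, has summands $\xi_{\alpha,\beta}\oplus\xi_{\beta,\alpha}$ for the arcs and $\xi_{x,x}$ for the dots. The standard $L$-factor is the product of the factors
\[
L(u,\xi_{x,x'})=\Gamma_{\bbC}(u+\max\{x,-x'\}).
\]
Such a factor has a pole at $u=(\ell+1)/2$ exactly when $x$ lies below $\sigma$ and $x'$ lies above $\sigma$. Therefore
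\begin{equation}\label{eq:o}
o_\ell(\pi)=\#\{\text{arcs of $\pi$ that span }\sigma\}.
\end{equation}
This is also the spanning degree of $\pi$. So it can be computed from $\ud$ by multiplying out the expressions \eqref{eq:wick}.

For $i\geq1$ put $J_i=[-(\ell-1)/2-i,\ (\ell-1)/2+i]$, and let $c_i(\psi)$ be the number of segments of $\psi$ that contain $J_i$. The arcs of $\phi_\psi$ join the points of each segment symmetrically about its center. Hence the order of the pole for $\phi_\psi$ is the number $o_\ell(\psi)$ of the introduction, and
\begin{equation}\label{eq:opsi}
o_\ell(\psi)=\sum_{i\geq1}c_i(\psi).
\end{equation}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $\psi$ be good and let $\pi=\scrA_{\ud}(\psi)\in\Pi(\psi)$. Then $o_\ell(\pi)\leq o_\ell(\psi)$. Suppose that $\theta_{r,s}(\pi)\neq0$. Then $\theta_{r,s}(\pi)\in\Pi(\psi_\ell)$ if and only if $o_\ell(\pi)=o_\ell(\psi)$. In this case the integers $r',s'$ in \eqref{eq:d} are nonnegative, and $\theta_{r,s}(\pi)=\scrA_{\ud'}(\psi_\ell)$.
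\end{thm}

For $\ell=0$, the pair $(r',s')=(0,0)$ is omitted from $\ud'$.

\begin{cor}\label{cor}
Let $\psi$ be good, $\pi\in\Pi(\psi)$ and $\theta_{r,s}(\pi)\neq0$. Then $\theta_{r,s}(\pi)\in\Pi(\psi_\ell)$ in each of the following cases.
\begin{enumerate}
\item $a_i\leq|t_i|+\ell$ for all $i$.
\item The $L$-parameter of $\pi$ is $\phi_\psi$.
\item $\ell\geq2$ and $\theta_{r-1,s-1}(\pi)$ is a nonzero member of $\Pi(\psi_{\ell-2})$.
\item $\theta_{r-\ell-1,s-\ell-1}(\pi)=0$.
\end{enumerate}
\end{cor}

\section{Proof of main theorem}

In this section, we prove the if part, then an inequality for full columns, and finally the only if part and the corollary.

\subsection{Proof of main theorem: the if part}

Write $\pi=XY$, where $X$ is the product of the first $j$ characters and $Y$ is the product of the others. The segments in $X$ have center $\geq0$, and those in $Y$ have center $\leq0$. Let $k_X$ be the number of entries of $X$ below $\sigma$, and let $k_Y$ be the number of entries of $Y$ above $\sigma$. Then $k_X+k_Y=o_\ell(\psi)$.

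Take a basis element $x$ occurring in $X$, of spanning degree $k_X-i$. Then $i\geq0$, and $x$ has at most $i$ dots below $\sigma$. Likewise, a basis element $y$ occurring in $Y$ has spanning degree $k_Y-i'$ with $i'\geq0$, and has at most $i'$ dots above $\sigma$. In the products $xy$ and $x\Gamma_\sigma\iota(y)$, each new spanning arc uses one dot of each of these two kinds. So both products have spanning degree at most
\[
k_X+k_Y-i-i'+\min\{i,i'\}.
\]
By \eqref{eq:o}, this proves $o_\ell(\pi)\leq o_\ell(\psi)$. Moreover, only the terms with $i=i'=0$ can contribute in degree $o_\ell(\psi)$.

Let $X_0$ and $Y_0$ be the sums of these terms of $X$ and $Y$. Then $X_0$ has no dots below $\sigma$, and $Y_0$ has no dots above $\sigma$. Suppose that $o_\ell(\pi)=o_\ell(\psi)$ and $\theta_{r,s}(\pi)\neq0$. Then $\gr\pi=X_0Y_0$, and \eqref{eq:Theta} gives
\[
\Theta(\gr\pi)=X_0\,\Gamma_\sigma\,\iota(Y_0).
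\]
By Lemma \ref{recognize}, the component of signature $(r,s)$ is nonzero. Hence $r',s'\geq0$, and this component is $\pm X_0Z_\sigma(r',s')\iota(Y_0)$. Up to sign, it is the part of top spanning degree of
\[
\scrA_{\ud'}(\psi_\ell)=\pm X\,Z_\sigma(r',s')\,\iota(Y).
\]
So $\scrA_{\ud'}(\psi_\ell)$ is nonzero, hence irreducible. By Lemma \ref{recognize}, it equals $\theta_{r,s}(\pi)$.

\subsection{An inequality for full columns}

Put $J=J_1=[y,z]$, so that $J=\sigma\cup\{y,z\}$. Let $\calA_J$ be the subring generated by the elements with indices in $J$. In $\calA_J$, the only variable that spans $\sigma$ is $b=B(z,y)$. We write $\deg w$ and $\lc w$ for the degree and the leading coefficient of $w$ in $b$. Let $R_0$ be the polynomial ring in the other variables $B(x,x')$ with $x,x'\in J$.

\begin{lem}\label{tower}
The map $\Theta$ is injective on $\calA_J$. For $0\neq w\in\calA_J$, we have
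\[
\deg(w\Gamma_J)=\deg w+1,\qquad\lc(w\Gamma_J)=\pm\Theta(\lc w).
\]
\end{lem}
\begin{proof}
Order dots as $w_zw_\sigma w_y$ according to their position. This identifies $\calA_J$, as an $R_0[b]$-module, with a tensor product of three free modules. The map $\Theta$ acts on the three factors by the identity, by right multiplication by $\Gamma_\sigma$, and by $\iota$. It is injective by Lemma \ref{gamma}(2).

Since $|J|=\ell+2$, Lemma \ref{gamma}(3) gives
\[
w_zw_\sigma w_y\Gamma_J=w_zw_\sigma\Gamma_J\iota(w_y).
\]
By \eqref{eq:wick}, $\Gamma_J=\pm b\,\Gamma_\sigma+\Gamma'$, where $\Gamma'$ is a combination of basis elements not involving $b$. In $w_zw_\sigma\Gamma'\iota(w_y)$ no dot at $y$ precedes a dot at $z$, so this product does not involve $b$. Thus $w\Gamma_J=\pm b\,\Theta(w)+w'$, where $\deg w'\leq\deg w$. The lemma follows.
\end{proof}

\begin{lem}\label{clifford}
Let $w\in\calA_J$ not involve $b$. If $w$ and $\Theta(w)$ both lie in the left ideal generated by the characters $Z_J(p',q')$, then $w=0$.
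\end{lem}
\begin{proof}
Extend scalars from $R_0$ to an algebraic closure $\mathbb K$ of its fraction field. Extend $d^\pm$ linearly and $B$ bilinearly to the $\mathbb K$-span of $J$. The form $B$ is nondegenerate on the span $V_\sigma$ of $\sigma$. Let $z'$ and $y'$ be the components of $z$ and $y$ orthogonal to $V_\sigma$. Then $B(z',z')$ and $B(y',y')$ are nonzero elements of $\mathbb K$. Choose $\kappa\in\mathbb K$ with $\kappa^2B(y',y')=B(z',z')$.

Consider the two linear maps that fix $V_\sigma$ and $y'$ and send $z'$ to $\pm\kappa y'$. They induce $\mathbb K$-algebra homomorphisms $f_\pm$ from $\calA_J\otimes_{R_0}\mathbb K$ to the Clifford algebra generated by the $d^\pm_u$ with $u\in V_\sigma\oplus\mathbb Ky'$. Here $b$ is sent to a scalar that depends on the sign. Since $V_\sigma\oplus\mathbb Ky'$ has dimension $|J|-1$, each $f_\pm$ kills $\Gamma_J$. It preserves the grading by $\deg d^\pm=\pm1$, so it kills each $Z_J(p',q')$. Hence
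\[
f_\pm(w)=f_\pm(\Theta w)=0.
\]

The dots at $z'$ and $y'$ anticommute with the dots in $\sigma$. As $w$ does not involve $b$, we can write
\[
w=\sum_is_i\sum_ha_{ih}b_{ih}.
\]
Here the $s_i$ form a basis of the algebra generated by the dots in $\sigma$, each $a_{ih}$ lies in the algebra generated by $d^\pm_{z'}$, and each $b_{ih}$ lies in the algebra $C$ generated by $d^\pm_{y'}$. We identify the algebra of $z'$ with $C$ by $f_+$. By \eqref{eq:Theta},
\[
\Theta(w)=\sum_is_i\sum_ha_{ih}\,\iota'(b_{ih})\,\Gamma_\sigma,\qquad\iota'(d^\pm_{y'})=-d^\mp_{y'}.
\]
The element $\Gamma_\sigma$ is invertible. The maps $f_-$ and $f_+$ differ on the $a_{ih}$ by the parity automorphism $\mathsf P$ of $C$. So the four vanishing statements say that, for each $i$,
\[
\sum_ha_{ih}\,g(b_{ih})=0\ \text{ in }C,\qquad g\in\{1,\mathsf P,\iota',\mathsf P\iota'\}.
\]

Now $C\cong\mathrm M_2(\mathbb K)$. Put $\gamma=d_{y'}^++d_{y'}^-$ and $\gamma'=d_{y'}^+-d_{y'}^-$. The four automorphisms $g$ are the conjugations by $1$, $\gamma\gamma'$, $\gamma'$ and $\gamma$, and these elements form a basis of $C$. Hence $\sum_ha_{ih}\,x\,b_{ih}=0$ for every $x\in C$. Since $C\otimes C^{\mathrm{opp}}\cong\mathrm{End}_{\mathbb K}(C)$, we get $\sum_ha_{ih}\otimes b_{ih}=0$ for each $i$. So $w=0$.
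\end{proof}

For $i\geq1$, let $u_i(\pi)$ be the number of arcs $(\alpha,\beta)$ of $\pi$ such that $[\beta,\alpha]$ contains $J_i$ but not $J_{i+1}$. By \eqref{eq:o},
\begin{equation}\label{eq:u}
o_\ell(\pi)=\sum_{i\geq1}u_i(\pi).
\end{equation}

\begin{prop}\label{key}
If $\pi\leftrightarrow\pi'$, then $\min\{\col_J(\pi),\col_J(\pi')\}\leq u_1(\pi)$.
\end{prop}
\begin{proof}
Put $v=\pi_J$ and $v'=\pi'_J$. By Proposition \ref{matched}, we have $v\leftrightarrow v'$, and $\pi$ and $\pi'$ have the same arcs apart from those contained in $\sigma$. Let $u$ be the common multiplicity of the arc $\xi=(z,y)$. Then $u_1(\pi)=h+u$, with $h$ as in Lemma \ref{col}(3). By that lemma, it suffices to derive a contradiction from
\[
\col_J(v)\geq u+1,\qquad\col_J(v')\geq u+1.
\]

No arc in $J$ is longer than $\xi$. By Lemma \ref{arc}, $v$ and $v'$ have degree $u$, with $\lc v=v-u\xi$ and $\lc v'=v'-u\xi$. These two leading coefficients are matched, so they correspond.

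By Proposition \ref{column}(4), $v\Gamma_J$ is irreducible up to sign. By Lemmas \ref{arc} and \ref{tower}, so is $\Theta(\lc v)$. In particular it has only one nonzero component. Lemma \ref{recognize}, applied to $\lc v$, now gives
\begin{equation}\label{eq:lc}
\lc v'=\pm\Theta(\lc v).
\end{equation}

Apply Proposition \ref{column}(3) and (4) $u$ times. We obtain irreducible $w$ and $w'$ with
\[
v=\pm w\,\Gamma_J^{\,u},\qquad v'=\pm w'\,\Gamma_J^{\,u},\qquad\col_J(w)\geq1,\qquad\col_J(w')\geq1.
\]
By Lemma \ref{tower}, $w$ and $w'$ have degree $0$, and $\lc v=\pm\Theta^u(w)$ and $\lc v'=\pm\Theta^u(w')$. Since $\Theta$ is injective, \eqref{eq:lc} gives $w'=\pm\Theta(w)$.

By Proposition \ref{column}(3), both $w$ and $w'$ are left multiples of characters $Z_J(p',q')$. Lemma \ref{clifford} gives $w=0$, which is the required contradiction.
\end{proof}

\subsection{Proof of main theorem: the only if part}

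Suppose that $\pi\in\Pi(\psi)$ and that $\pi'=\theta_{r,s}(\pi)$ is a nonzero member of $\Pi(\psi_\ell)$. Fix $i\geq1$. Both $\pi$ and $\pi'$ are products of characters, and in each product $c_i(\psi)$ of the segments contain $J_i$. By Lemma \ref{col}(1),
\[
\col_{J_i}(\pi)\geq c_i(\psi),\qquad\col_{J_i}(\pi')\geq c_i(\psi).
\]

Put $\pi''=\theta_{r+i-1,s+i-1}(\pi)$. By Lemma \ref{persist}, it is nonzero and is a constituent of a representation parabolically induced from $\pi'$ and characters of $\bbC^\times$. By Proposition \ref{algebra}(1) and Lemma \ref{col}(1), $\col_{J_i}(\pi'')\geq c_i(\psi)$.

Apply Proposition \ref{key} to the pair $(\pi,\pi'')$. For this pair the difference of dimensions is $\ell+2i-2$, so the segment $J$ is $J_i$. We get
\begin{equation}\label{eq:ui}
u_i(\pi)\geq c_i(\psi)\qquad\text{for all }i\geq1.
\end{equation}
Summing over $i$ and using \eqref{eq:opsi} and \eqref{eq:u}, we obtain $o_\ell(\pi)\geq o_\ell(\psi)$. The reverse inequality was proved above. Theorem \ref{main} follows.\qed

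\subsection{Proof of Corollary \ref{cor}}

In case (1) we have $o_\ell(\psi)=0$. In case (2) the two $L$-factors coincide. So Theorem \ref{main} applies in both cases.

In case (3), use \eqref{eq:ui} with $\ell-2$ in place of $\ell$. The inequalities with $i\geq2$ add up to $o_\ell(\pi)\geq o_\ell(\psi)$, and Theorem \ref{main} applies again.

For (4), suppose that $\theta_{r,s}(\pi)\notin\Pi(\psi_\ell)$. Then $o_\ell(\pi)<o_\ell(\psi)$. So for some $i\geq1$,
\[
u_i(\pi)<c_i(\psi)\leq\col_{J_i}(\pi).
\]
By Lemma \ref{col}(3), $\col_{J_i}(\pi_{J_i})\geq1$. Apply Propositions \ref{column}(3) and \ref{matched} with $\U(p,q)$ as the larger group. They show that $\pi$ has a nonzero lift to some $\U(r_1,s_1)$ with $r_1+s_1=n-\ell-2i$. Since $r_1+s_1+r+s<2n+2$, (H2) gives $r_1-s_1=r-s$. Finally $r_1+s_1\leq n-\ell-2$, so Lemma \ref{persist} shows that $\theta_{r-\ell-1,s-\ell-1}(\pi)\neq0$.\qed

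\begin{thebibliography}{99}
\bibitem{Ad} J.~Adams, \emph{$L$-functoriality for dual pairs}, Ast\'erisque 171--172 (1989), 85--129.
\bibitem{AB} J.~Adams and D.~Barbasch, \emph{Reductive dual pair correspondence for complex groups}, J. Funct. Anal. 132 (1995), 1--42.
\bibitem{At} H.~Atobe, \emph{On the non-vanishing of theta liftings of tempered representations of $\U(p,q)$}, Adv. Math. 363 (2020).
\bibitem{BH} P.~Baki\'c and M.~Hanzer, \emph{Theta correspondence and Arthur packets: on the Adams conjecture}, preprint (2022).
\bibitem{BS} Y.~Bao and B.~Sun, \emph{Coincidence of algebraic and smooth theta correspondences}, Represent. Theory 21 (2017), 458--466.
\bibitem{BV} D.~Barbasch and D.~Vogan, \emph{Weyl group representations and nilpotent orbits}, in Representation theory of reductive groups, Progr. Math. 40 (1983), 21--33.
\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
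\bibitem{Br} J.~Brundan, \emph{M\oe glin's theorem and Goldie rank polynomials in Cartan type $A$}, Compos. Math. 147 (2011), 1741--1771.
\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. 196 (2008).
\bibitem{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008), 245--298.
\bibitem{Co} M.~Cossutta, \emph{Theta lifting for some cohomologically induced representations}, arXiv:0909.3360.
\bibitem{Ha} A.~Hazeltine, \emph{The Adams conjecture and intersections of local Arthur packets}, preprint (2024).
\bibitem{HKT} A.~Hazeltine, A.~Kumar and A.~Tung, \emph{Beyond the Adams conjecture}, arXiv:2607.23885.
\bibitem{HS} H.~Hecht and W.~Schmid, \emph{Characters, asymptotics and $\mathfrak n$-homology of Harish-Chandra modules}, Acta Math. 151 (1983), 49--151.
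\bibitem{Ho} S.~Horinaga, \emph{On $A$-packets containing unitary lowest-weight representations of $\U(p,q)$}, Pacific J. Math. 338 (2025), no.~2; arXiv:2502.07300.
\bibitem{How} R.~Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989), 535--552.
\bibitem{Ic0} A.~Ichino, \emph{Theta lifting for discrete series representations of real unitary groups}, arXiv:2002.09148.
\bibitem{Ic} A.~Ichino, \emph{Theta lifting for tempered representations of real unitary groups}, Adv. Math. 398 (2022); arXiv:2008.06174.
\bibitem{KV} A.~Knapp and D.~Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.
\bibitem{Ku} S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986), 229--255.
\bibitem{Li} J.-S.~Li, \emph{Theta lifting for unitary representations with nonzero cohomology}, Duke Math. J. 61 (1990), 913--937.
\bibitem{Mo89} C.~M\oe glin, \emph{Correspondance de Howe pour les paires r\'eductives duales: quelques calculs dans le cas archim\'edien}, J. Funct. Anal. 85 (1989), 1--85.
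\bibitem{Mo11} C.~M\oe glin, \emph{Conjecture d'Adams pour la correspondance de Howe et filtration de Kudla}, in Arithmetic geometry and automorphic forms, Adv. Lect. Math. 19 (2011), 445--503.
\bibitem{MR} C.~M\oe glin and D.~Renard, \emph{Sur les paquets d'Arthur des groupes unitaires et quelques cons\'equences pour les groupes classiques}, Pacific J. Math. 299 (2019), 53--88.
\bibitem{Pa1} A.~Paul, \emph{Howe correspondence for real unitary groups}, J. Funct. Anal. 159 (1998), 384--431.
\bibitem{Pa2} A.~Paul, \emph{Howe correspondence for real unitary groups II}, Proc. Amer. Math. Soc. 128 (2000), 3129--3136.
\bibitem{Pr} T.~Przebinda, \emph{The duality correspondence of infinitesimal characters}, Colloq. Math. 70 (1996), 93--102.
\bibitem{SZ} B.~Sun and C.-B.~Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015), 939--983.
\bibitem{Tr} P.~Trapa, \emph{Annihilators and associated varieties of $A_{\mathfrak q}(\lambda)$ modules for $\U(p,q)$}, Compos. Math. 129 (2001), 1--45.
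\bibitem{Vo} D.~Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15, Birkh\"auser, 1981.
\end{thebibliography}

\end{document}
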